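# On the point spectrum of the Kronig–Penney operator in a rational electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the operator $H_{F,\lambda}=-d^2/dx^2-Fx+\lambda\sum_{n\in\mathbb Z}\delta(x-n)$ for $F\in\pi^2\mathbb Q$, $F>0$. Frank and Larson proved that its spectrum is absolutely continuous away from an arithmetic progression of energies, and left open whether these energies can be eigenvalues. We show that for every such field the spectrum is purely absolutely continuous unless $\lambda$ belongs to a discrete set not containing zero. We also show that exceptional couplings exist. For $F=4\pi^2/n$, and for at least half of the rational fields with any given denominator, at least $(1+o(1))t^2/(8F)$ couplings $\lambda\in(0,t)$ produce a Wannier–Stark ladder of embedded eigenvalues. On the half-line, an exceptional energy is an eigenvalue for some coupling if and only if a cubic exponential sum is non-zero. The proofs use a regularization of the boundary values at the interaction points that is uniform in $\lambda$.

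## 1 Introduction

The simplest model of a crystal in a constant electric field is the self-adjoint operator $H_{F,\lambda}$ in $L^2(\mathbb R)$ associated with
$$-\frac{d^2}{dx^2}-Fx+\lambda\sum_{n\in\mathbb Z}\delta(x-n),\qquad F>0,\quad\lambda\in\mathbb R. \tag{1.1}$$
A unit translation takes $H_{F,\lambda}$ to $H_{F,\lambda}+F$. Hence eigenvalues, if there are any, form *Wannier–Stark ladders* $E+F\mathbb Z$.

If the $\delta$-array is replaced by a smooth periodic potential, the spectrum is purely absolutely continuous [4]. For a $\delta'$-array there is no absolutely continuous spectrum [3], and the spectrum is pure point for many parameters [2]. The expression (1.1) is the borderline case. Non-rigorous arguments of Ao [1] and Buslaev [5] indicated that its spectrum depends on the arithmetic of $F$.

For the rational fields
$$F=\frac{\pi^2q}{3p},\qquad p,q\in\mathbb N,\quad\gcd(p,q)=1, \tag{1.2}$$
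Frank and Larson [8, Theorem 1.1], developing a method of Perelman [13], proved that
$$\sigma_{ac}(H_{F,\lambda})=\mathbb R,\qquad\sigma_{sc}(H_{F,\lambda})=\emptyset,\qquad\sigma_p(H_{F,\lambda})\subset\{E_m(\lambda)\}_{m\in\mathbb Z},\qquad E_m(\lambda):=\lambda+\frac{mF}q. \tag{1.3}$$
They exclude some of the energies $E_m(\lambda)$ by an arithmetic condition and leave the others undecided [8, Remark 1.2]. The following problems remain.

- (a) Is the spectrum purely absolutely continuous for typical $\lambda$?
- (b) Can $E_m(\lambda)$ be an eigenvalue at all?
- (c) If so, how often does this happen?

In this paper we answer (a) and (b) affirmatively and give a lower bound for (c). Put
$$c_l:=\exp\Big(2\pi i\,\frac{pl^3-ml}q\Big),\qquad W=W(p,q,m):=\frac1q\sum_{l=1}^qc_l. \tag{1.4}$$
The number $W$ is real because $c_{-l}=\bar c_l$. By Parseval's identity $\sum_{m=1}^qW(p,q,m)^2=1$, so $W\neq0$ for some $m$. Such sums also occur in [7, 8].

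Let $\Lambda_m$ be the set of $\lambda\in\mathbb R$ for which $E_m(\lambda)$ is an eigenvalue of $H_{F,\lambda}$. Let $\Lambda_m^D$ be the same set for the Dirichlet realization $H^D_{F,\lambda}$ of (1.1) on $(0,\infty)$.

We prove that *$\Lambda_m$ has no finite accumulation point and does not contain $0$* (Theorem 6.1). Thus the spectrum is purely absolutely continuous outside a discrete set of couplings, and in particular at weak coupling.

If $W\ne0$, we prove (Theorem 6.3) that for either sign
$$\#\{\lambda\in\Lambda_m:\ 0<\pm\lambda<t\}\ge\big(|1+\mathcal I|+o(1)\big)\frac{t^2}{8F},\qquad t\to\infty. \tag{1.5}$$
Here $\mathcal I=\mathcal I(p,q,m)$ is an integral of the rotation number of an explicit product of $q$ matrices, see (5.1). It changes sign when $(p,m)$ is replaced by $(-p,-m)$ modulo $q$. So embedded ladders exist for at least half of the residues $p$ for every $q$ (Corollary 6.4). For $F=4\pi^2/n$ and the ladder $\lambda+\pi^2/3+F\mathbb Z$ one has $\mathcal I=0$ (Example 6.5).

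On the half-line, *$\Lambda^D_m$ is empty if $W=0$ and infinite if $W\neq0$*. On the whole line we do not exclude that $\mathcal I=-1$ for some triple $(p,q,m)$, although we know of no such triple. For it, (1.5) would give no information.

Our regularization of the boundary values resembles that of Carlone, Malamud and Posilicano [6, Section 2.2], which builds on [9, 11]. When the building blocks of an operator with point interactions degenerate, they replace the boundary values by
$$\Gamma_0=R\,\widetilde\Gamma_0,\qquad\Gamma_1=R^{-1}\big(\widetilde\Gamma_1-Q\,\widetilde\Gamma_0\big), \tag{1.6}$$
with $R$ and $Q$ taken from a Weyl function. The operator then becomes a Jacobi matrix, and the estimates are uniform enough to pass to a limit in a parameter block by block. In [6] the intervals shrink and the parameter is the velocity of light. Here the wavelength shrinks and the parameter is $\lambda$.

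The Airy reference solution and the division of the line into cells come from [5, 8, 13]. The description of one cell as a Landau–Zener transition is standard in physics, see [1]. What we add is uniformity in $\lambda$, up to and beyond the range where a cell is a small perturbation, and the resulting count of eigenvalue crossings.

Section 2 introduces the regularized boundary values and the Landau–Zener equation. In Section 3 we estimate transfer maps across cells. In Section 4 we construct the solution that decays at $+\infty$ and an analytic matching function. Section 5 gives the asymptotics of this function, and Section 6 contains the spectral results.

**Notations.** Unless stated otherwise, $p,q,m$ are fixed, $F$ is given by (1.2), and
$$\theta:=m/q,\qquad E:=\lambda+F\theta,\qquad k(x):=\sqrt{Fx+E}.$$
Constants in $O(\cdot)$ may depend on $p,q,m$ and on the parameters shown as subscripts, but not on $\lambda$.

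## 2 Preliminaries

### 2.1 The eigenvalue equation

By a *solution* we mean a continuous function $\psi$ with
$$-\psi''=(Fx+E)\psi\quad\text{on }\mathbb R\setminus\mathbb Z,\qquad\psi'(n+)-\psi'(n-)=\lambda\psi(n),\quad n\in\mathbb Z. \tag{2.1}$$
This equation is limit point at $\pm\infty$ [8, Section 2]. The next statement is [8, Theorem 1.4] at $E=E_m(\lambda)$. We need it only when $W=0$.

**Proposition 2.1** ([8]). *Fix $\lambda$ and put $a_l=\lambda/\sqrt{2Fl}$. For every real solution $\psi\neq0$ there are $\mathcal R_l>0$ and $\varphi_l\in\mathbb R$ with the following properties. The integral of $\psi^2$ between $\pi^2(l-\frac12)^2/F$ and $\pi^2(l+\frac12)^2/F$ is comparable to $\mathcal R_l^2$. With $z_l=\bar c_le^{2i\varphi_l}$,*
$$\log\frac{\mathcal R_{l+1}}{\mathcal R_l}=a_l\operatorname{Im}z_l+a_l^2(\operatorname{Re}z_l)^2+O_\lambda(l^{-5/4}),\qquad\varphi_{l+1}-\varphi_l=a_l\operatorname{Re}z_l+O_\lambda(l^{-3/4}).$$

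**Lemma 2.2.** *There is a solution $\psi_-\ne0$ that is square integrable at $-\infty$. Locally in $\lambda$, it can be chosen real analytic in $\lambda$ and positive on a fixed half-line $(-\infty,x_0]$.*

*Proof.* The form $\sum|f(n)|^2$ is infinitesimally bounded with respect to $\|f'\|^2$. Hence, for $\lambda$ in a bounded complex set and $x_0\notin\mathbb Z$ sufficiently negative, the form
$$\int_{-\infty}^{x_0}\big(|f'|^2-(Fx+E)|f|^2\big)dx+\lambda\sum_{n<x_0}|f(n)|^2$$
is coercive on $\{f\in W^{1,2}:|x|^{1/2}f\in L^2\}$. It is affine in $\lambda$. The Lax–Milgram lemma gives a solution with $\psi_-(x_0)=1$ that is holomorphic in $\lambda$. Coercivity excludes zeros on $(-\infty,x_0]$. ∎

### 2.2 Regularized boundary values and Prüfer angles

**1.** We identify $\mathbb R^2$ with $\mathbb C$ and use the real linear maps
$$\mathsf R_\alpha Z=e^{i\alpha}Z,\qquad G(w)Z=\sqrt{1+|w|^2}\,Z+w\bar Z.$$
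They have determinant one and satisfy
$$G(w)^{-1}=G(-w),\qquad\mathsf R_\alpha G(w)\mathsf R_{-\alpha}=G(e^{2i\alpha}w). \tag{2.2}$$

A real linear map with positive determinant acts on arguments. A *lift* of this action is an increasing function $f$ on $\mathbb R$ with $f(\alpha+\pi)=f(\alpha)+\pi$. Any two values of its *displacement* $f(\alpha)-\alpha$ differ by less than $\pi$. The rotation number $\operatorname{rot}f=\lim_j f^j(0)/j$ depends continuously on $f$, and
$$|f^j(\alpha)-\alpha-j\operatorname{rot}f|\le\pi. \tag{2.3}$$
We lift $\mathsf R_\alpha$ to the translation by $\alpha$. The map $G(w)$ is positive definite, and we take its lift with displacement in $(-\pi/2,\pi/2)$. Then (2.2) also holds for lifts.

**2.** Let
$$\zeta(x)=\sqrt\pi\,F^{-1/6}(\mathrm{Bi}+i\,\mathrm{Ai})\big(-F^{1/3}(x+E/F)\big)=|\zeta(x)|e^{i\gamma(x)}.$$
Then $\gamma'=|\zeta|^{-2}$ and $\gamma(x)=\gamma_0(x+\theta+\lambda/F)$. The function $\gamma_0$ is positive, increasing and independent of $\lambda$, and
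$$\gamma_0(y)=\tfrac23\sqrt F\,y^{3/2}+\tfrac\pi4+O(y^{-3/2}),\qquad y\to+\infty. \tag{2.4}$$
This expansion holds in a complex sector and may be differentiated [12, §§9.7, 9.8].

The quotient $\zeta'/\zeta=:Q+iR^2$ is the boundary value at $E$ of the Weyl function of the Stark operator on $(x,\infty)$. Here $R=\sqrt{\gamma'}$. We apply (1.6) to the boundary values $\psi(x),\psi'(x)$ of a real solution and set
$$Z(x):=\Gamma_1\psi+i\Gamma_0\psi=R^{-1}(\psi'-Q\psi)+iR\psi,\qquad u:=\frac\lambda{2\gamma'},\qquad\chi:=\arctan u.$$
Between two consecutive integers $\psi=\operatorname{Im}(C\zeta)$ with a constant $C$, and then $Z=Ce^{i\gamma}$. At an integer,
$$Z(n+)=Z(n-)+2u(n)\operatorname{Im}Z(n-)=\mathsf R_{-\chi(n)/2}\,G(iu(n))\,\mathsf R_{-\chi(n)/2}\,Z(n-). \tag{2.5}$$
Hence $Z_n:=e^{-i\chi(n)/2}Z(n-)$ satisfies
$$Z_{n+1}=\mathsf R_{\Omega_n}G(iu(n))Z_n,\qquad\Omega_n:=\gamma(n+1)-\gamma(n)-\tfrac12\big(\chi(n)+\chi(n+1)\big). \tag{2.6}$$
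This is the first-order form of the Jacobi equation for the numbers $\Gamma_0\psi(n)$, whose diagonal contains the regularized strengths $2u(n)=\lambda R(n)^{-2}$.

The *Prüfer angle* is $\vartheta(x)=\arg Z(x)$, continued through the integers by the lifts in (2.5). By continuity in $u$, the composite lift fixes every point of $\pi\mathbb Z$. Therefore the increment of $\vartheta/\pi$ over an interval equals the number of zeros of $\psi$ in it, up to $O(1)$.

For two solutions, the integer part of $(\vartheta_1-\vartheta_2)/\pi$ does not depend on $x$. This quotient is an integer exactly when the solutions are proportional.

### 2.3 The Landau–Zener equation

For $g\in\mathbb R$ let $U(\xi,\xi')$ be the propagator of the real linear equation
$$Y'(\xi)=g\,e^{-i\xi^2}\,\overline{Y(\xi)}. \tag{2.7}$$
The first formula in (2.9) below is Zener's formula [16], adapted to this equation.

**Lemma 2.3.** *There is a continuous function $b:\mathbb R\to\mathbb C$ such that, for $|g|\le A$, one has $\|U(\xi,\xi')\|=O_A(1)$ and*
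$$U(L,-L)=\mathsf R_{-\frac12g^2\log L}\,G(b(g))\,\mathsf R_{\frac12g^2\log L}+O_A(|g|/L),\qquad L\ge A+1. \tag{2.8}$$
*Moreover,*
$$|b(g)|^2=e^{\pi g^2}-1,\qquad b(g)=\sqrt\pi\,e^{-i\pi/4}g+O(|g|^{4/3})\quad(g\to0). \tag{2.9}$$

*Proof.* For $|\xi|\ge A+1$ put $X=Y-\frac{ig}{2\xi}e^{-i\xi^2}\bar Y$. Then
$$X'=-\frac{ig^2}{2\xi}X+O_A(|g|\xi^{-2}|X|).$$
So $U$ is bounded, and $e^{\frac i2g^2\log|\xi|}Y(\xi)$ has limits $Y_\pm$ at $\pm\infty$, with relative error $O_A(|g|/|\xi|)$.

Write $U(L,-L)Z=a_LZ+b_L\bar Z$, where $|a_L|^2-|b_L|^2=1$. If $Y(\xi)$ solves (2.7), so does $iY(-\xi)$. Hence the inverse map $\bar a_LZ-b_L\bar Z$ equals $a_LZ-b_L\bar Z$. Thus $a_L$ is real, and it is positive by continuity in $L$. So $U(L,-L)=G(b_L)$. By (2.2), $Y_+=G(b(g))Y_-$ for some $b(g)$. This proves (2.8), and $b$ is continuous as a locally uniform limit.

For $|g|L\le1$ we have $b_L=g\int_{-L}^Le^{-i\xi^2}d\xi+O(g^2L^2)$. The choice $L=|g|^{-1/3}$ gives the second formula in (2.9).

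For the first formula let $g\neq0$ and write $Y(\xi)=y(\xi)Y_-+\tilde y(\xi)\bar Y_-$. Then $y''+2i\xi y'=g^2y$, with $|y|\to1$ and $y'\to0$ at $-\infty$. Hence $y$ is a multiple of $e^{z^2/4}D_\mu(z)$, where $D_\mu$ is the parabolic cylinder function, $\mu=-ig^2/2$ and $z=\sqrt2e^{3\pi i/4}\xi$. On both rays $\arg z=-\pi/4$ and $\arg z=3\pi/4$ this function equals $z^\mu+O_g(|z|^{-1})$ [12, §12.9]. Consequently $\sqrt{1+|b|^2}=\lim_{\xi\to+\infty}|y(\xi)|=e^{\pi g^2/2}$. ∎

## 3 Transfer maps for the building blocks

### 3.1 The case of a remote cell

The $l$-th *cell* is $[n_l,n_{l+1}]$, where $n_l=\lfloor\pi^2(l-\frac12)^2/F\rfloor$. Put
$$g_l=\frac\lambda{\sqrt{2\pi Fl}},\qquad h_l=\sqrt{\frac F{2\pi l}},\qquad\beta_l=-\tfrac12g_l^2\log h_l.$$
We normalize the boundary values once more, now at the ends of the cells:
$$V_l:=e^{i\beta_l-i\gamma_0(n_l+\theta)}Z_{n_l},\qquad\alpha_l:=\vartheta(n_l-)-\tfrac12\chi(n_l)+\beta_l-\gamma_0(n_l+\theta). \tag{3.1}$$
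Thus $\alpha_l$ is an argument of $V_l$. Define $T_l$ by $V_{l+1}=T_lV_l$, with the lift $\alpha_l\mapsto\alpha_{l+1}$.

**Proposition 3.1.** *For every $A>0$ there is $l_0$ such that*
$$T_l=G\big(c_l\,b(g_l)\big)+O_A\big(|g_l|\,l^{-1/6}\big)\qquad\text{whenever }l\ge l_0,\ |g_l|\le A. \tag{3.2}$$
*The same estimate holds for the lifts, and $|Z(x)|=O_A(|V_l|)$ on the cell.*

*Proof.* We drop the index of $g_l$ and $h_l$, and let all constants depend on $A$. Note that $\lambda^2=O(l)$.

(i) *The phases.* On the cell $k=\pi l+O(1)$. By (2.4),
$$u(n)=gh\big(1+O(l^{-1})\big),\qquad u(n+1)=u(n)\big(1+O(l^{-2})\big).$$
Let $\Omega_n^0=\gamma_0(n+1+\theta)-\gamma_0(n+\theta)$. Since $\gamma_0'''=O(l^{-3})$, each of the three numbers $\gamma(n+1)-\gamma(n)-\Omega_n^0$, $\chi(n)$ and $\chi(n+1)$ equals
$$\frac{\lambda}{2k(n)}+O\big(|\lambda|(1+\lambda^2)l^{-3}\big).$$
Hence $\Omega_n=\Omega_n^0+O(|g|l^{-3/2})$. Define $\Phi_{n_l}=\gamma_0(n_l+\theta)$ and $\Phi_{n+1}=\Phi_n+\Omega_n$. Then
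$$\Phi_n=\gamma_0(n+\theta)+O(|g|l^{-1/2}),\qquad n_l\le n\le n_{l+1}. \tag{3.3}$$
By (2.2) and (2.6), $Y_n:=e^{-i\Phi_n}Z_n$ satisfies
$$Y_{n+1}=G(w_n)Y_n,\qquad w_n=iu(n)e^{-2i\Phi_n}.$$

Put $j=n+\theta-\pi^2l^2/F$. On the cell, $h^2j$ runs from $-\pi/2$ to $\pi/2$, up to $O(l^{-1})$. Taylor's formula and (1.2) give
$$ie^{-2i\gamma_0(n+\theta)}=c_l\,e^{-i(hj)^2}\big(1+O((1+|j|^3)l^{-3})\big),\qquad\varepsilon_n:=\Omega_n-\pi l=h^2j+O(l^{-1}). \tag{3.4}$$
Let $J=l^{2/3}$ and $L=hJ$, so that $L$ is comparable to $l^{1/6}$.

(ii) *The zone $|j|\le J$.* Here $\bar c_lw_n=gh\,e^{-i(hj)^2}(1+O(l^{-1/2}))$. Therefore
$$G(\bar c_lw_n)=U(hj+h,hj)+O(|g|Lh^2).$$
There are $O(L/h)$ steps, so the errors add up to $O(|g|l^{-1/6})$. Since $U$ is bounded, the discrete Gronwall inequality applies. Together with (2.2) and (2.8), it shows that the product of the $G(w_n)$ over this zone equals
$$\mathsf R_{-\frac12g^2\log L}\,G(c_lb(g))\,\mathsf R_{\frac12g^2\log L}+O(|g|l^{-1/6}). \tag{3.5}$$

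(iii) *The zones $|j|>J$.* Put $r_n=w_n/(e^{-2i\varepsilon_n}-1)$. Then $|w_n|\le2|r_n|$ and
$$r_n=O\big(|g|/(h|j|)\big)=O(|g|/L).$$
We have $w_{n+1}=w_ne^{-2i\varepsilon_n}(1+O(l^{-2}))$ and $\varepsilon_{n+1}-\varepsilon_n=O(l^{-1})$. It follows that
$$r_{n+1}=r_n+w_n+O(|r_n|/|j|).$$
For small $r$ and $|w|\le2|r|$, direct multiplication gives
$$G(w)G(r)=G(r+w)\,\mathsf R_{\operatorname{Im}(w\bar r)}+O(|w||r|^2).$$
Here $\operatorname{Im}(w_n\bar r_n)=-\frac12u(n)^2\cot\varepsilon_n$ and $|w_nr_n|=O(1/|j|)$. Hence
$$G(r_{n+1})^{-1}G(w_n)G(r_n)=\mathsf R_{-\frac12u(n)^2\cot\varepsilon_n}+O\big(|g|/(hj^2)\big).$$
These errors add up to $O(|g|/L)$, and the factors $G(r_n)$ at the ends of each zone are $I+O(|g|/L)$. By (3.4) and comparison with $\int\cot$,
$$-\tfrac12\sum_{\pm j>J}u(n)^2\cot\varepsilon_n=\pm\tfrac12g^2\log(hL)+O(g^2l^{-2/3}).$$
So the product over the zone $\pm j>J$ equals $\mathsf R_{\pm\frac12g^2\log(hL)}+O(|g|l^{-1/6})$.

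(iv) *Conclusion.* Combining this with (3.5), the product over the whole cell is
$$\mathsf R_{-\beta_l}G(c_lb(g))\mathsf R_{\beta_l}+O(|g|l^{-1/6}).$$
Together with (3.3) and $\beta_{l+1}-\beta_l=O(g^2l^{-1}\log l)$, this gives (3.2). All partial products were bounded, which gives the estimate for $Z(x)$.

The lifts of $T_l$ and of $G(c_lb(g_l))$ are continuous in $\lambda$, and both are the identity at $\lambda=0$. For large $l$ they therefore stay close on the whole interval $|g_l|\le A$. ∎

### 3.2 The case of arbitrary coupling

When $l$ is much smaller than $\lambda^2$, the cell maps are very large. The angle can still be followed, by a symmetry argument.

**Proposition 3.2.** *There is $k_0>0$ such that, for all $\lambda\in\mathbb R$ and all integers $N_0<N_1$ with $FN_0+E\ge k_0^2$,*
$$\vartheta(N_1-)-\vartheta(N_0-)=\sum_{n=N_0}^{N_1-1}\Omega_n+O\big(k(N_1)\big).$$

*Proof.* We have $u'=O(k^{-2}|u|)$. So the derivatives of $\chi$ and of $\operatorname{arsinh}u$ are $O(k^{-2})$, uniformly in $\lambda$. Hence
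$$\Omega_n=k(n)+O(1),\qquad\Omega_{n+1}-\Omega_n=\frac F{2k(n)}+O\big(k(n)^{-2}\big).$$
Split the range of $n$ into the intervals $B_l=\{n:-\pi/2\le\Omega_n-\pi l<\pi/2\}$. There are $O(k(N_1))$ of them, and $B_l$ has $O(l)$ elements.

By (2.6), each step changes $\arg Z_n$ by $\Omega_n+O(1)$. So the two incomplete intervals at the ends contribute an error $O(k(N_1))$. It remains to show that each complete $B_l$ contributes $O(1)$.

Put $a=F/(2\pi l)$ and $J=\lfloor\pi/(2a)\rfloor$. There is an integer $n_*$ such that $B_l$ and $n_*+[-J,J]$ differ by $O(1)$ integers and, on both sets,
$$\Omega_{n_*+j}=\pi l+aj+O(l^{-1}),\qquad\operatorname{arsinh}u(n_*+j)=\operatorname{arsinh}u(n_*)+O(l^{-1}).$$
In particular $\sum_{B_l}(\Omega_n-\pi l)=O(1)$. Let $f_j$ be the lift of $\mathsf R_{\Omega_n-\pi l}G(iu(n))$ at $n=n_*+j$. It suffices to show that $f_J\circ\dots\circ f_{-J}$ has bounded displacement.

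The maps $G(i\sinh t)$ form a one-parameter group, with displacement at most $|t|$. Let $G_*=G(iu(n_*))$ and $\phi_j=\mathsf R_{aj}G_*$. Then $f_j=\phi_j+O(l^{-1})$ uniformly on $\mathbb R$. So there is an integer $d=O(1)$ with
$$\phi_{j-d}\le f_j\le\phi_{j+d}.$$
Lifts are increasing. Hence $f_J\circ\dots\circ f_{-J}$ lies between $\phi_{J-d}\circ\dots\circ\phi_{-J-d}$ and $\phi_{J+d}\circ\dots\circ\phi_{-J+d}$. Each of these differs from $\phi_J\circ\dots\circ\phi_{-J}$ by $2d$ end factors of bounded displacement.

Finally put $S=\phi_J\circ\dots\circ\phi_1$. Since $\mathsf R_{\pi/2}G_*^{-1}\mathsf R_{-\pi/2}=G_*$,
$$\phi_J\circ\dots\circ\phi_{-J}=S\circ\big(\mathsf R_{\pi/2}S^{-1}\mathsf R_{-\pi/2}\big)\circ G_*.$$
The displacements of the first two factors cancel up to $\pi$, and that of $G_*$ is less than $\pi/2$. ∎

## 4 The decaying solution and the matching function

In this section and the next we assume $W\ne0$. We begin with a standard cone argument.

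**Lemma 4.1.** *Let $0<\delta\le1/10$. Let $P_j$, $j\ge0$, be complex $2\times2$ matrices of determinant one such that*
$$\|P_j-\operatorname{diag}(1+\tau_j,1-\tau_j)\|\le\delta\tau_j,\qquad0<\tau_j\le\delta,\qquad\sum\tau_j=\infty.$$
*Then the recursion $(\xi_{j+1},\eta_{j+1})^\top=P_j(\xi_j,\eta_j)^\top$ has a non-zero solution with $|\xi_j|\le2\delta|\eta_j|$ for all $j$. It is unique up to a factor, and*
$$\log|\eta_{j+1}/\eta_j|=-\tau_j+O(\delta\tau_j). \tag{4.1}$$
*If the $P_j$ depend holomorphically on a parameter, so does $\xi_0/\eta_0$.*

*Proof.* The inverse of $P_j$ is its adjugate, so $\|P_j^{-1}-\operatorname{diag}(1-\tau_j,1+\tau_j)\|\le\delta\tau_j$. If $|z|\le2\delta$ and $(\xi,\eta)^\top=P_j^{-1}(z,1)^\top$, then
$$|\xi|\le2\delta(1-\tau_j)+2\delta\tau_j=2\delta,\qquad|\eta-1-\tau_j|\le2\delta\tau_j.$$
So the cone is backward invariant, and every solution in the cone satisfies (4.1) and tends to zero. Two such solutions are proportional because $\det P_j=1$.

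Let $z^{(N)}$ be the ratio of the components of $P_0^{-1}\cdots P_N^{-1}(0,1)^\top$. Then $|z^{(N)}|\le2\delta$, and every limit point of $z^{(N)}$ gives a solution in the cone. By uniqueness $z^{(N)}$ converges. Vitali's theorem gives the last assertion. ∎

Put $\alpha_*=3\pi/8$ if $\lambda W>0$, and $\alpha_*=-\pi/8$ if $\lambda W<0$.

**Proposition 4.2.** *There is $l_1\in\mathbb N$ with the following properties.*

(i) *For every $\lambda\ne0$ there is a real solution $\psi_+\neq0$ with*
$$|\psi_+(x)|\le\exp\Big(-\big(\sqrt{2/\pi}\,|W\lambda|F^{-1/4}+o(1)\big)x^{1/4}\Big),\qquad x\to+\infty. \tag{4.2}$$

(ii) *Its sign and its Prüfer angle $\vartheta_+$ can be chosen so that the numbers (3.1) satisfy*
$$|\alpha_l^+-\alpha_*|\le1/5\qquad\text{for }l\ge l_1(1+\lambda^2). \tag{4.3}$$

(iii) *With this choice, $\vartheta_+(1/2)$ is real analytic in $\lambda\in\mathbb R\setminus\{0\}$.*

*Proof.* The map $V\mapsto e^{-i\pi/4}\bar V$ has the eigenvectors $e^{-i\pi/8}$ and $e^{3\pi i/8}$, with eigenvalues $1$ and $-1$. In this basis, (2.9) and (3.2) give, for $|g_l|\le1$ and large $l$,
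$$P_l:=T_{l+q-1}\cdots T_l=\operatorname{diag}(1+\tau_l,1-\tau_l)+O\big(|g_l|^{4/3}+|g_l|l^{-1/6}\big),\qquad\tau_l=\frac{qW\lambda}{\sqrt{2Fl}}. \tag{4.4}$$
Here we used that $W$ is real. If $\lambda W<0$, we interchange the basis vectors.

(i), (ii). For $l\ge l_1(1+\lambda^2)$ the error in (4.4) is $O(l_1^{-1/6}|\tau_l|)$, and $\tau_l=O(l_1^{-1/2})$. So for large $l_1$, Lemma 4.1 applies with $\delta=1/10$ along each progression $l,l+q,\dots$. The resulting solutions have $V_l\to0$. They are therefore proportional to a single real solution $\psi_+$.

For fixed $\lambda$ we may let $\delta\to0$ as $l\to\infty$. Then (4.1) gives
$$\log|V_l|=-(1+o(1))\,|W\lambda|\sqrt{2l/F}.$$
On the $l$-th cell $l=\sqrt{Fx}/\pi+O(1)$, so Proposition 3.1 yields (4.2).

The cone condition places $\alpha_l^+$ within $1/5$ of $\alpha_*+\pi\mathbb Z$. The increments $\alpha^+_{l+1}-\alpha^+_l$ are small, so the multiple of $\pi$ does not depend on $l$. We normalize it to be zero.

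(iii) Fix $\lambda_0\neq0$, and let constants depend on $\lambda_0$. Write the maps in (2.6) and (3.1) as real matrices. For large $l$ their entries extend holomorphically to the disc $|\lambda-\lambda_0|<1$. There, by (2.4), $u(n)=O(l^{-1})$ and $\operatorname{Im}\Omega_n=O(l^{-1})$ on the $l$-th cell. So each of the $O(l)$ steps has norm $1+O(l^{-1})$.

Hence the error term in (4.4) is holomorphic in the disc and bounded uniformly in $l$. On the real diameter it is $O(l^{-2/3})$. By the two-constants theorem it is $O(l^{-3/5})$ in a complex neighbourhood of $\lambda_0$ that does not depend on $l$.

In a smaller neighbourhood, Lemma 4.1 therefore applies for large $l$, with the numbers $|\tau_l(\lambda_0)|$. It shows that $\alpha_l^+$ is real analytic near $\lambda_0$ for a fixed large $l$. The angle $\vartheta_+(1/2)$ is obtained from $\alpha_l^+$ by finitely many lifts that are analytic in the angle and in $\lambda$. ∎

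Let $\vartheta_-$ be the Prüfer angle of $\psi_-$ that lies in $(0,\pi)$ near $-\infty$. Let $\vartheta_D$ be the Prüfer angle of a solution vanishing at $0$, with $\vartheta_D(0+)=0$. Denote the corresponding numbers (3.1) by $\alpha_l^-$ and $\alpha_l^D$. For $\lambda\ne0$ define the *matching functions*
$$\nu(\lambda)=\frac{\vartheta_-(1/2)-\vartheta_+(1/2)}\pi,\qquad\nu_D(\lambda)=\frac{\vartheta_D(1/2)-\vartheta_+(1/2)}\pi.$$
They are real analytic by Lemma 2.2 and Proposition 4.2. Since (2.1) is limit point at both ends,
$$\lambda\in\Lambda_m\iff\nu(\lambda)\in\mathbb Z,\qquad\lambda\in\Lambda_m^D\iff\nu_D(\lambda)\in\mathbb Z. \tag{4.5}$$
By (4.3) and the last paragraph of Section 2.2,
$$\pi\nu=\alpha_l^-+O(1),\qquad\pi\nu_D=\alpha_l^D+O(1)\qquad\text{for }l\ge l_1(1+\lambda^2). \tag{4.6}$$

## 5 Strong coupling limit

For $s>0$ put $r=\sqrt{e^s-1}$ and define
$$\rho(s):=\frac1{\pi q}\operatorname{rot}\big(G(c_qr)\circ\dots\circ G(c_1r)\big),\qquad\mathcal I:=4\int_0^\infty\frac{\rho(s)}{s^2}\,ds. \tag{5.1}$$

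**Lemma 5.1.** (i) *The function $\rho$ is continuous, $|\rho|\le1/2$, and $\rho(s)=0$ for small $s$. In particular $\mathcal I$ is finite.*

(ii) *Replacing every $c_l$ by $\bar c_l$ replaces $\mathcal I$ by $-\mathcal I$.*

(iii) *If all $c_l$ lie on a closed half of the unit circle, then $\mathcal I=0$.*

*Proof.* (i) Continuity and the bound follow from Section 2.2. For small $r$ the product in (5.1) is $Z\mapsto Z+qWr\bar Z+O(r^2|Z|)$. It has an invariant line and small displacement, so its lift has a fixed point.

(ii) Complex conjugation intertwines $G(w)$ and $G(\bar w)$ and reverses arguments.

(iii) Write $c_l=e^{2i\varphi_l}$ with all $\varphi_l$ in one closed interval of length $\pi/2$. The lift of $G(c_lr)$ fixes $\varphi_l$ and $\varphi_l\pm\pi/2$, and moves the intermediate points towards $\varphi_l$. So every factor maps this interval into itself, and $\rho=0$. ∎

**Theorem 5.2.** *As $\lambda\to\pm\infty$,*
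$$\nu(\lambda)=\big(1+\mathcal I+o(1)\big)\frac{\lambda^2}{8F},\qquad\nu_D(\lambda)=\big(\pm1+\mathcal I+o(1)\big)\frac{\lambda^2}{8F}.$$

*Proof.* Fix a small $\epsilon>0$ and put
$$N_0=\lceil3|\lambda|/F\rceil,\qquad l'=\lceil\epsilon\lambda^2\rceil,\qquad l''=\lceil\lambda^2/\epsilon\rceil,\qquad N_1=n_{l'}.$$
By (4.6) it suffices to compute $\alpha_{l''}^-$ and $\alpha_{l''}^D$.

(i) *The region $x<N_0$.* On $[-N_0-\frac12,N_0]$ a Prüfer angle changes by $O(\gamma(N_0)+N_0)=O(|\lambda|^{3/2})$. In particular $\vartheta_D(N_0-)=O(|\lambda|^{3/2})$.

On the half-line $x<-N_0-\frac12$ the function $-(Fx+E)$ is positive. By the oscillation theorem, the number of zeros of $\psi_-$ there equals the number of Dirichlet eigenvalues of (1.1) below $E$ on this half-line. For $\lambda>0$ there are none.

For $\lambda<0$ we use Dirichlet–Neumann bracketing at the half-integers. On $(-\frac12,\frac12)$ the operator $-d^2/dx^2+\lambda\delta$ has exactly one negative eigenvalue $-\varkappa^2$ when $|\lambda|$ is large. It is determined by $2\varkappa\tanh(\varkappa/2)=|\lambda|$ in the Neumann case and by $2\varkappa\coth(\varkappa/2)=|\lambda|$ in the Dirichlet case. In both cases $\varkappa^2=\lambda^2/4+O(1)$.

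So, up to $O(1)$, we have to count the integers $n<-N_0$ with $-(Fn+E)<\lambda^2/4$. There are $\lambda^2/(4F)+O(|\lambda|)$ of them. For both signs of $\lambda$ we obtain
$$\vartheta_-(N_0-)=\frac{\pi(\lambda^2-\lambda|\lambda|)}{8F}+O(|\lambda|^{3/2}). \tag{5.2}$$

(ii) *The region $N_0\le x<N_1$.* Put $K=k(N_1)=\pi\epsilon\lambda^2+O_\epsilon(1)$. The function $\chi$ is bounded and monotone in this region, and $\chi=\arctan\frac\lambda{2k}+O(k^{-6})$. Therefore
$$\sum_{n=N_0}^{N_1-1}\Omega_n=\gamma(N_1)-\frac2F\int_0^Kk\arctan\frac\lambda{2k}\,dk+O(|\lambda|^{3/2}).$$
By (2.4), $\gamma(N_1)-\gamma_0(N_1+\theta)=\lambda K/F+O_\epsilon(1)$. Further, $\beta_{l'}=O_\epsilon(\log|\lambda|)$. Since $\int_0^\infty(1-y\arctan y^{-1})\,dy=\pi/4$,
$$\int_0^K\Big(\lambda-2k\arctan\frac\lambda{2k}\Big)dk=\frac{\pi\lambda|\lambda|}8+O(|\lambda|^3/K).$$
Thus Proposition 3.2 and (3.1) give, for every real solution,
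$$\alpha_{l'}=\vartheta(N_0-)+\frac{\pi\lambda|\lambda|}{8F}+O(\epsilon\lambda^2)+O_\epsilon(|\lambda|^{3/2}). \tag{5.3}$$

(iii) *The cells $l'\le l<l''$.* Here $|g_l|=O_\epsilon(1)$, so Proposition 3.1 applies. Fix $M\in\mathbb N$. Apart from $O(M)$ indices, divide this range into runs of $Mq$ consecutive indices, each starting at some $l\equiv1\pmod q$.

As $|\lambda|\to\infty$, the variation of $g_l$ on a run tends to zero uniformly. So the lifted map of a run differs by $o(1)$ from the $M$-th iterate of $G(c_qb)\circ\dots\circ G(c_1b)$, where $b=b(g_l)$.

By (2.2) and (2.9), this product is conjugate by a rotation to the one in (5.1), with $s=s_l:=\lambda^2/(2Fl)$. By (2.3), the increment of $\alpha_l$ over the run is $\pi Mq\,\rho(s_l)+O(1)$. Summing over the runs gives a Riemann sum:
$$\alpha_{l''}-\alpha_{l'}=\frac{\pi\lambda^2}{2F}\int_{\epsilon/(2F)}^{1/(2F\epsilon)}\frac{\rho(s)}{s^2}\,ds+O\Big(\frac{\lambda^2}{\epsilon M}\Big)+o(\lambda^2). \tag{5.4}$$

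Add (5.3) and (5.4), insert the values of $\vartheta(N_0-)$ from step (i), and divide by $\pi\lambda^2$. Let $|\lambda|\to\infty$, then $M\to\infty$, and finally $\epsilon\to0$. ∎

**Remark 5.3.** The term $\lambda^2/8$ also appears in the regularized trace formula for a single $\delta$-interaction on an interval [14]. Counting eigenvalues by a difference of Prüfer angles is the idea of relative oscillation theory, see [10]. The perturbation here is $\lambda(\sum\delta(x-n)-1)$, which has no definite sign. For this reason $\nu$ gives only a lower bound on the number of crossings.

## 6 Point spectrum

### 6.1 Absence of eigenvalues

**Theorem 6.1.** *Let $F$ be given by (1.2) and let $m\in\mathbb Z$.*

(i) *If $W=0$, then $\Lambda_m=\Lambda_m^D=\emptyset$.*

(ii) *In all cases $\Lambda_m$ has no finite accumulation point, and $0\notin\Lambda_m$.*

(iii) *The spectrum of $H_{F,\lambda}$ is purely absolutely continuous if and only if $\lambda$ lies outside the discrete set $\Lambda(F):=\Lambda_1\cup\dots\cup\Lambda_q$. In particular, this holds for all sufficiently small $|\lambda|$.*

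*Proof.* (i) We use Proposition 2.1; compare [8, Remark 1.2]. Fix $l$ and put $y_j=\bar c_{l+j}e^{2i\varphi_l}$ for $0\le j<q$. Then
$$z_{l+j}=y_j\Big(1+2ia_l\sum_{j'<j}\operatorname{Re}y_{j'}\Big)+O_\lambda(l^{-3/4}).$$
Summing over one period, we get
$$\log\frac{\mathcal R_{l+q}}{\mathcal R_l}=a_l\operatorname{Im}\sum_jy_j+a_l^2\Big(\operatorname{Re}\sum_jy_j\Big)^2+O_\lambda(l^{-5/4}).$$
Since $\sum_jy_j=0$, the sequence $\mathcal R_{ql}$ has a positive limit. So no non-zero solution is square integrable at $+\infty$.

(ii) By (i) we may assume $W\ne0$. The Stark operator has no eigenvalues, so $0\notin\Lambda_m$.

Take $l=2l_1$. At $\lambda=0$ the solution $\psi_-$ is a multiple of $\operatorname{Im}\zeta$, and hence $\alpha_l^-\in\pi\mathbb Z$. By Lemma 2.2, $\alpha_l^-$ is continuous in $\lambda$. On the other hand, (4.3) gives
$$\operatorname{dist}(\alpha_l^+,\pi\mathbb Z)\ge\frac\pi8-\frac15>0,\qquad0<|\lambda|\le1.$$
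So $\nu(\lambda)\notin\mathbb Z$ for small $\lambda\ne0$. The function $\nu$ is analytic on each half-axis and is not identically an integer on either of them. The claim follows from (4.5).

(iii) By translation, $\Lambda_{m+q}=\Lambda_m$. It remains to combine (ii) with (1.3). ∎

The theorem also has a consequence for irrational fields.

**Corollary 6.2.** *For all $\lambda$ outside a countable set, the fields $F>0$ for which $H_{F,\lambda}$ has no eigenvalues form a dense $G_\delta$ subset of $(0,\infty)$.*

*Proof.* Exclude the union of the sets $\Lambda(F)$ over all fields (1.2). For the remaining $\lambda$, the set in question contains every positive $F\in\pi^2\math Q$.

The compactly supported functions in the domain form a core that does not depend on $F$. So $H_{F,\lambda}$ is continuous in $F$ in the strong resolvent sense. For such a family, the parameters without eigenvalues form a $G_\delta$ set [15, Theorem 1.1]. ∎

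### 6.2 Embedded Wannier–Stark ladders

**Theorem 6.3.** *Let $F$ be given by (1.2) and let $W(p,q,m)\ne0$. Then:*

(i) *For either sign,*
$$\liminf_{t\to\infty}\frac{\#\{\lambda\in\Lambda_m:\ 0<\pm\lambda<t\}}{t^2}\ge\frac{|1+\mathcal I|}{8F}.$$

(ii) *For $\lambda\in\Lambda_m$, every point of $E_m(\lambda)+F\mathbb Z$ is a simple eigenvalue embedded in $\sigma_{ac}(H_{F,\lambda})=\mathbb R$. The eigenfunctions satisfy (4.2).*

(iii) *Whatever the value of $\mathcal I$,*
$$\liminf_{t\to\infty}\frac{\#\{\lambda\in\Lambda^D_m:\ |\lambda|<t\}}{t^2}\ge\frac1{4F}.$$

*Proof.* On the interval with endpoints $\pm1$ and $\pm t$, the continuous function $\nu$ takes every integer value between $\nu(\pm1)$ and $\nu(\pm t)$. So (i) follows from (4.5) and Theorem 5.2.

The same argument for $\nu_D$ gives (iii), because $|1+\mathcal I|+|-1+\mathcal I|\ge2$.

Statement (ii) follows from translation, the limit point property, (1.3) and Proposition 4.2. ∎

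**Corollary 6.4.** *Let $p,p'\in\mathbb N$ be coprime to $q$, with $p+p'\equiv0\pmod q$. Then at least one of the fields $F=\pi^2q/(3p)$ and $F=\pi^2q/(3p')$ satisfies*
$$\#\{\lambda\in\Lambda(F):\ 0<\pm\lambda<t\}\ge(1+o(1))\frac{t^2}{8F}\qquad\text{for both signs}. \tag{6.1}$$

*Proof.* Choose $m$ with $W(p,q,m)\neq0$. The triples $(p,q,m)$ and $(p',q,-m)$ have complex conjugate sequences $c_l$, and hence the same $W$. By Lemma 5.1(ii), one of them has $\mathcal I\ge0$. ∎

**Example 6.5.** (i) Let $F=4\pi^2/n$ with $n\in\mathbb N$, so that $p/q=n/12$. Take $m=p$. Then
$$E_m(\lambda)=\lambda+\frac{\pi^2}3,\qquad c_l=(-1)^{n(l^3-l)/6}.$$
The integer $(l^3-l)/6$ is odd exactly when $l\equiv2\pmod4$. So $W=1$ for even $n$ and $W=1/2$ for odd $n$. By Lemma 5.1(iii), $\mathcal I=0$.

Consequently, $\lambda+\pi^2/3+F\mathbb Z$ is a ladder of embedded eigenvalues for at least $(1+o(1))\,nt^2/(32\pi^2)$ couplings in $(0,t)$, and likewise in $(-t,0)$.

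(ii) Estimate (6.1) also holds for $F=6\pi^2/n$ and $F=10\pi^2/n$. Indeed, $c_l$ does not change when $1/6$ is added to both $p/q$ and $\theta$. For these fields one can therefore choose a real $\theta$ such that $c_l=e^{\pm2\pi i\phi(l)}$, where $\phi(l)$ is one of
$$0,\qquad\frac{l^3}9,\qquad\frac{l^3-l}5,\qquad\frac{2l^3-3l}5.$$
In each case $\operatorname{Re}c_l>0$ for all $l$. Since $c_{l+q}=e^{-2\pi iq\theta}c_l$, this forces $q\theta\in\mathbb Z$. It also gives $W>0$ and, by Lemma 5.1(iii), $\mathcal I=0$.
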